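\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CC}{\mathbb C}

\begin{document}
\hfill Claude. Autonomous unpublished manuscript
\begin{center}
{\Large\bf Conic Gauges and the Rigidity of Weak Lax Equations}
\end{center}

\begin{abstract}
We study the SL(2) zero curvature condition in the Drinfeld--Sokolov gauge,
with the last gauge freedom fixed by an arbitrary relation $b=2G'(T)$.
If the graph of $G$ is a conic, the weak Lax pair admits a nonremovable
spectral parameter. For every other $G$ we determine all Lax pairs and all
nonlinear pseudopotentials, for any gauge group and any order in the
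derivatives. They are all built from the weak Lax pair and two or three
conservation laws. For the one parameter family of Fukuyama, Kamimura and
Toda this gives all conserved quantities and residual transformations, and
the complete classification up to B\"acklund transformations. The method also
shows that irreducible coverings of the $K(m,n)$ equations with
$n\ne0,1,-2,-1/2$ have rank at most six.
\end{abstract}

\section{Introduction}

A zero curvature representation is the usual starting point for solving a
nonlinear equation in (1+1) dimensions. The inverse scattering method needs a
spectral parameter in it, whereas gauge theory and geometry often supply only
a weak Lax pair, which has none. One must then decide whether a true Lax pair
is hidden behind the weak one. This is difficult, since the true pair might
use a larger gauge group or higher derivatives of the field, or might appear
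only after a B\"acklund transformation.

Fukuyama, Kamimura and Toda \cite{FKT} derived from SL(2) gauge theory the
family
\be
b_t=\frac{2+\alpha}{\alpha}\,bb_x+\frac{s}{2\alpha}\,b^{1-\alpha}b_{xxx},
\label{FKT}
\ee
all of whose members have weak Lax pairs. It contains the KdV ($\alpha=1$) and
Harry Dym ($\alpha=-2$) equations. From a Painlev\'e test they concluded that
it is integrable for every integer $\alpha$, and they left open the
construction of the conserved quantities.

Later work shows that this conclusion fails in the sense of symmetries. For
$\alpha\neq-1,-2$, \eqref{FKT} is a rescaled Rosenau--Hyman equation $K(m,n)$,
$u_t+(u^m)_x+(u^n)_{xxx}=0$ \cite{RH}, with $n=1/\alpha$ and $m=n+1$.
Hern\'andez Heredero, Euler, Euler and Reyes \cite{HEER} proved that $K(m,n)$
has a formal symmetry of infinite rank only if $n=1,-2,-1/2$. Vodov\'a
\cite{Vod} found all local conservation laws of the nonintegrable $K(m,m)$;
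see \cite{Hym} for a recent survey. These results concern local objects and do
not classify Lax pairs or pseudopotentials. Bracken \cite{Bra} derived the
Wahlquist--Estabrook relations \cite{WE} of $K(m,n)$ in the lowest order
ansatz and gave particular solutions, including an $sl_2$ solution for
$m=n+1$. Marvan \cite{Mar2} gave a test for the insertion of a parameter when
the Lie algebra and the order are fixed. Igonin \cite{Igo} introduced
fundamental Lie algebras, which govern pseudopotentials of all orders, and
described them for the KdV, Krichever--Novikov and linear equations. Igonin
and Manno \cite{IM} treated further equations with constant leading
coefficient, and proved that some of fifth order are not integrable.

Here we answer the question raised above for \eqref{FKT}, and for every gauge
condition $b=2G'(T)$. The results are the following.

1) If the graph of $G$ is a conic, one explicit formula inserts a spectral
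parameter in the weak Lax pair. In \eqref{FKT} the conics are
$\alpha=1,-2,-1/2$.

2) For all other $G$, every system of pseudopotentials comes from an action of
$sl_2\oplus\CC^\nu$, where $\nu=2$ or $3$. The weak Lax pair is therefore
rigid, and it is essentially the only nonabelian Lax pair. This is the main
result.

3) Apart from the three conic members, two distinct equations \eqref{FKT} are
related by a B\"acklund transformation if and only if
$1/\alpha+1/\tilde\alpha=-1$. None of them is related to an evolution equation
with conservation laws of unbounded order.

4) The last statement, and a bound of six on the number of independent
pseudopotentials, hold for all $K(m,n)$ with $n\ne0,1,-2,-1/2$.

All functions below are complex analytic and all statements are local.

Section 2 sets up the problem and states the classification. Section 3 proves
it for the nonconic gauges, using a reduction of order established in
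Appendix A. Section 4 and Appendix B treat the conic gauges. Section 5 and
Appendix C deal with B\"acklund transformations. In section 6 we return to the
Painlev\'e test.

\section{General framework}

In the Drinfeld--Sokolov (DS) gauge \cite{DS,FKT} the linear system is
$\psi_x=A_x^{DS}\psi$, $\psi_t=A_t^{DS}\psi$, with
\be
A_x^{DS}=\begin{pmatrix}0&1\\-T&0\end{pmatrix},\qquad
A_t^{DS}=\begin{pmatrix}-b_x/2&b\\-Tb-b_{xx}/2&b_x/2\end{pmatrix}.
\label{DS}
\ee
Its curvature vanishes when $T_t=\frac12b_{xxx}+2Tb_x+bT_x$. We impose
$b=2G'(T)$ with $G''\neq0$ and write
\be
u=T,\qquad v=G'(u),\qquad L=uv-G,\qquad dL=u\,dv .
\ee
Primes denote $d/du$, and $u_k=\pa_x^ku$. The equation becomes
\be
u_t=(v_{xx}+f(u))_x ,
\label{eq}
\ee
where
\be
f=4uG'-2G=2(uv+L).
\label{f}
\ee
The family \eqref{FKT} is the case $T=b^\alpha/s$, in which
$G''\propto u^{1/\alpha-1}$. Part of the argument applies to \eqref{eq} with an
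arbitrary $f$, and so covers the $K(m,n)$ equations.

A function of $x,t$ and finitely many $u_k$ is called local. Its order is the
largest $k$ that occurs. By the order of a conservation law we mean the order
of the variational derivative of its density. Equation \eqref{eq} has the
conservation laws $D_t\sigma_i=D_x\tau_i$ with
\be
\sigma_1=u,\quad \tau_1=v_{xx}+f,\qquad
\sigma_2=G,\quad \tau_2=vv_{xx}-\tfrac12v_x^2+\textstyle\int v\,df .
\ee
If $f=k_0+k_1u+k_2G$ with constants $k_i$, there is a third,
\be
\sigma_3=xu+tf,\qquad \tau_3=(x+k_1t)\tau_1+k_2t\,\tau_2-v_x .
\ee
For \eqref{f} we have $f''=4uG'''+6G''$, so this happens exactly when $G''$ is
a constant times a power of $u$. We put $\nu=3$ in that case and $\nu=2$
otherwise.

The gauge transformations preserving the form \eqref{DS} are \cite{FKT}
\[
\delta T=\tfrac12\epsilon_{xxx}+2T\epsilon_x+T_x\epsilon,\qquad
\delta b=\epsilon_t+\epsilon b_x-b\epsilon_x .
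\]
They preserve $b=2G'(T)$ when
\be
\mathcal P\epsilon\equiv D_t\epsilon-G''D_x^3\epsilon-f'D_x\epsilon=0 .
\label{res}
\ee
The local solutions $\epsilon$ are the residual transformations. For every
local $\sigma$, integration by parts gives
\be
\frac{\delta}{\delta u}D_t\sigma=\mathcal P\,\frac{\delta\sigma}{\delta u}.
\label{var}
\ee

We call $G$ \emph{conic} if its graph lies on a conic. We use two equivalent
forms of this condition. The first is Monge's classical equation of conics,
\be
(\rho^2)'''=0,\qquad \rho=(G'')^{-1/3}.
\label{monge}
\ee
For $G''\propto u^\beta$ it gives $\beta=0,-3/2,-3$, that is,
$\alpha=1,-2,-1/2$. The second is the linear dependence of the five functions
\be
1,\quad u,\quad v,\quad uv+L,\quad uL .
\label{five}
\ee
Indeed, these are the $v$-derivatives of $v,L,v^2/2,vL,L^2/2$. They are
dependent exactly when the curve $(v,L)$ lies on a conic, and this curve is
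the projective dual of the graph of $G$.

A \emph{covering} of rank $N$ \cite{KV}, or a system of $N$ pseudopotentials
$w=(w^1,\dots,w^N)$, is a pair of commuting vector fields
\be
\cD_x=D_x+A,\qquad \cD_t=D_t+B .
\ee
Here $A$ and $B$ are \emph{vertical}: they are combinations of the
$\pa/\pa w^i$, with coefficients depending on $x,t,w$ and finitely many $u_k$.
A gauge transformation is an invertible change of $w$, which may depend on
$x,t$ and finitely many $u_k$. A \emph{first integral} is a function killed by
$\cD_x$ and $\cD_t$. The covering is \emph{irreducible} if it has no
nonconstant first integral on any open set. A Lax pair with a finite
dimensional gauge group is the special case in which $w$ runs over the group
and $A,B$ are right invariant. A conservation law is the case of the group
$\CC$.

\medskip\noindent
{\bf Theorem 1.} {\it Consider \eqref{eq} with \eqref{f}.

{\rm(a)} If $G$ is conic, \eqref{DS} belongs to a family of $sl_2$ Lax pairs
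with a nonremovable parameter. There are local conservation laws and residual
transformations of arbitrarily high order.

{\rm(b)} If $G$ is not conic, every covering is gauge equivalent to
\be
A=\pi(A_x^{DS})+\sum_{i=1}^\nu\sigma_iY_i,\qquad
B=\pi(A_t^{DS})+\sum_{i=1}^\nu\tau_iY_i .
\label{normal}
\ee
Here $\pi$ is an infinitesimal left action of $sl_2$ on the $w$-space, and the
$Y_i$ are vector fields on that space which commute with each other and with
$\pi(sl_2)$. For a Lax pair, the gauge transformation can be taken in the gauge
group, and then $\pi$ and the $Y_i$ take values in its Lie algebra.}

\medskip
Conversely, every such action defines a covering. In the language of
\cite{Igo}, (b) says that the fundamental algebra is $sl_2\oplus\CC^\nu$. For
general $f$ we obtain a uniform bound.

\medskip\noindent
{\bf Theorem 2.} {\it Let $G$ be nonconic and $f$ arbitrary. Near a generic
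point, a covering of \eqref{eq} of rank $N$ has at least $N-6$ independent
first integrals. In particular, irreducible coverings have rank at most six.}

\section{Gauge Transformations and the Nonconic Gauges}

Throughout this section $G$ is nonconic. At first $f$ is arbitrary. Appendix A
shows that \emph{every covering is gauge equivalent to one in which $A$ depends
only on $x,t,w,u$}. We work in such a gauge.

\subsection{The prolongation algebra}

Regard $\bar A=\pa_x+A$ and $\bar B=\pa_t+B$ as vector fields on the space $M$
of $(x,t,w)$, with $v_k=\pa_x^kv$ as parameters. This takes care of any
explicit dependence on $x$ and $t$. A dot denotes $\pa/\pa v$, and
$C=\pa A/\pa u$. The zero curvature condition reads
\be
\sum_{k\ge0}v_{k+1}\frac{\pa\bar B}{\pa v_k}-(v_3+\dot fv_1)C+[\bar A,\bar B]=0 .
\label{zcc}
\ee
Hence $\bar B$ has order at most two. The terms in $v_3$ and then in $v_2$ give
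\[
\bar B=v_2C-\tfrac12v_1^2\dot C-v_1[\bar A,C]+E(v).
\]
The coefficients of $v_1^3,v_1^2,v_1,1$ in the rest of \eqref{zcc} give
\be
\ddot C=0,\qquad[\bar A,\dot C]=0,\qquad
\dot E=\dot fC+[\bar A,[\bar A,C]],\qquad[\bar A,E]=0 .
\ee
The general solution of the first three equations is
\be
\bar A=Z+uX+GY,\qquad
\bar B=W+\tau_1X+\tau_2Y-v_1H+vP+LQ .
\label{AB}
\ee
Here $X,Y,Z-\pa_x,W-\pa_t$ are vertical fields on $M$, and
\be
[Y,Z]=[Y,X]=0,\qquad H=[Z,X],\quad P=[Z,H],\quad Q=[X,H].
\ee
The Jacobi identity gives $[Z,Q]=[X,P]$. With $R=[Y,W]$, the fourth equation
becomes
\be
[Z,W]+u[X,W]+v[Z,P]+(uv+L)[X,P]+uL[X,Q]=-GR-fH .
\label{rel}
\ee
For power nonlinearities, without dependence on $x,t$, the computation up to
this point is that of \cite{Bra}. We now show that the algebra closes.

Let $\fa$ be the Lie algebra generated by $Z$ and $X$. It commutes with $Y$.
Differentiating \eqref{rel} twice in $u$ shows that $R\in[\fa,\fa]$. Since the
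functions \eqref{five} are independent, each of the five brackets on the left
of \eqref{rel} is a constant linear combination of $R$ and $H$. Therefore
\be
[X,R]=[Y,[X,W]]=0,\qquad [Z,R]=[Y,[Z,W]]=0,
\ee
and $R$ is central in $\fa$. The span of $Z,X,H,P,Q,R$ is now stable under
$\mathrm{ad}\,Z$ and $\mathrm{ad}\,X$, so it equals $\fa$. Adding $Y$ and $W$
we obtain a Lie algebra of dimension at most eight. By the Frobenius theorem it
has at least $(N+2)-8$ independent invariants near a generic point of $M$. By
\eqref{AB} they are first integrals. This proves Theorem 2.

\subsection{Reduction to the weak Lax pair}

Now let $f=2(uv+L)$, and move $fH$ to the left of \eqref{rel}. We see that
\[
[Z,W],\quad[X,W],\quad[Z,P],\quad[X,P]+2H,\quad[X,Q]
\]
are constant multiples of $R$, hence central in $\fa$. In particular $W$
commutes with $[\fa,\fa]$. Moreover
\begin{align}
[H,P]&=[Z,[X,P]]-[X,[Z,P]]=-2P,\label{HP}\\
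[H,Q]&=[Z,[X,Q]]-[X,[Z,Q]]=2Q.\label{HQ}
\end{align}
Apply $\mathrm{ad}\,Z$ to \eqref{HP}, $\mathrm{ad}\,X$ to \eqref{HQ}, and
$\mathrm{ad}\,X$ to \eqref{HP}. The results are
\be
[Z,P]=0,\qquad[X,Q]=0,\qquad[P,Q]=2[X,P].
\ee
Thus $J_+=P/2$, $J_-=Q/2$ and $J_0=[X,P]/2$ satisfy
\be
[J_+,J_-]=J_0,\qquad[J_0,J_\pm]=\pm2J_\pm .
\ee
The fields $Z_0=Z-J_+$ and $X_0=X+J_-$ commute with the $J$'s. Their bracket
$U=[Z_0,X_0]=H+J_0$ is a multiple of $R$, so it commutes with $\fa$, $Y$ and
$W$. What remains of \eqref{rel} is
\be
[Z_0,W]+u[X_0,W]+G[Y,W]+fU=0 .
\ee
If $\nu=2$, the functions $1,u,G,f$ are independent and all four coefficients
vanish. In this case put $k_i=0$. For both values of $\nu$ we then have
\[
[W,Z_0]=k_0U,\qquad [W,X_0]=k_1U,\qquad [W,Y]=k_2U .
\]
It follows that the five fields
\be
\begin{gathered}
\hat Z=Z_0-k_0tU,\qquad W,\\
Y_1=X_0-(x+k_1t)U,\qquad Y_2=Y-k_2tU,\qquad Y_3=U
\end{gathered}
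\ee
commute with each other and with the $J$'s. A change of $w$ depending on $x,t$
makes $\hat Z=\pa_x$ and $W=\pa_t$. The $J$'s and the $Y_i$ are then independent
of $x,t$, and \eqref{AB} becomes
\begin{align*}
A&=J_+-uJ_-+\textstyle\sum\sigma_iY_i,\\
B&=v_xJ_0+2vJ_+-(v_{xx}+2uv)J_-+\textstyle\sum\tau_iY_i .
\end{align*}
This is \eqref{normal}, where $\pi$ sends the matrix units $E_{12}$, $E_{21}$
and $E_{11}-E_{22}$ to $J_+$, $J_-$ and $-J_0$.

For a Lax pair, the changes of $w$ used here and in Appendix A come from flows
of right invariant fields depending on parameters. They are therefore left
multiplications by functions with values in the group. This completes the proof
of Theorem 1(b).

\subsection{Consequences}

\emph{Lax pairs.} Suppose an $sl_n$ Lax pair is not gauge equivalent to a block
triangular one. By Schur's lemma the $Y_i$ are scalar, hence zero, and $\pi$ is
irreducible. So \emph{up to gauge equivalence there is exactly one such pair for
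each $n$, the $(n-1)$-th symmetric power of \eqref{DS}}. For a general gauge
group the homomorphisms $\pi$ form finitely many conjugacy classes. A continuous
parameter can then survive only in the constants $Y_i$ that multiply the
conservation laws.

\emph{Local conservation laws.} Taking the group $\CC$, we find that
$\sigma_1,\dots,\sigma_\nu$ span all conserved densities modulo total
derivatives.

\emph{Residual transformations.} By Appendix A, a local solution of \eqref{res}
depends only on $x,t,u$. By \eqref{var}, $\int\epsilon\,du$ is then a conserved
density. So $\epsilon$ is a combination of $1$, $v$ and, if $\nu=3$, $x+tf'$.
For \eqref{FKT} with $\alpha\ne1,-2,-1/2$ a basis is
\be
\epsilon=1,\qquad \epsilon=b,\qquad\epsilon=x+\frac{2+\alpha}{\alpha}\,tb .
\ee

\emph{Nonlocal conservation laws.} Consider the covering formed by a unimodular
fundamental matrix of \eqref{DS} and the potentials of the $\sigma_i$. A first
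integral contains no $u_k$, so it is killed by $Z,X,Y,W$, and hence by the $J$'s
and the $Y_i$. This covering is therefore irreducible, of rank $3+\nu$. In
particular the bound in Theorem 2 is attained. Adjoin to it the potential $z$ of
any of its conservation laws. By \eqref{normal} there is now a nonconstant first
integral, which must involve $z$. Solving for $z$ shows that the law is trivial
near a generic point. Thus no further conservation law arises from
pseudopotentials.

\emph{The equation $K(m,m)$.} Let $f=v=u^m$ with $m\ne0,\pm1,-2,-1/2$. Then
$uv+L=(2m+1)G$, and \eqref{rel} gives $[Z,P]=-H$ and $R=-(2m+1)[X,P]$. As $R$ is
central in $\fa$, we get $[H,P]=Q$. Applying $\mathrm{ad}\,Z$ gives $[Z,Q]=0$,
so $R=0$. Irreducible coverings thus have rank at most five. This equals the
number of known conservation laws, four local and one nonlocal \cite{Vod,Hym}.

\section{Conic Gauges}

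Let $G$ be conic, so that for some constants $a_i$
\be
a_1+a_2u+a_3v+a_4(uv+L)+a_5uL=0,\qquad (a_3,a_4,a_5)\ne0 .
\label{conic}
\ee
In this section $Z,X,W$ denote the constant matrices
\be
Z=\begin{pmatrix}0&1\\ \lambda a_3&0\end{pmatrix},\quad
X=-\begin{pmatrix}0&\lambda a_5/\mu\\ \mu&0\end{pmatrix},\quad
W=4\lambda(a_1X-a_2Z),
\ee
where $\mu+\lambda^2a_3a_5/\mu=1-2\lambda a_4$ and $\mu=1$ at $\lambda=0$. Define
$H,P,Q$ as before, using matrix commutators. The Lax pair is
\be
A_x=Z+uX,\qquad A_t=W+(v_{xx}+f)X+v_xH+vP+LQ .
\label{lax}
\ee
At $\lambda=0$ it is \eqref{DS}.

To verify it, note that $Z^2=\lambda a_3$, $X^2=\lambda a_5$ and
$ZX+XZ=2\lambda a_4-1$, and that $H$ anticommutes with $Z$ and $X$. Hence
\[
\big([Z,W],\,[X,W],\,[Z,P],\,[X,P]+2H,\,[X,Q]\big)
=4\lambda\,(a_1,\dots,a_5)\,H .
\]
The curvature $\pa_tA_x-\pa_xA_t+[A_x,A_t]$ therefore equals
\[
\big(u_t-(v_{xx}+f)_x\big)X
+4\lambda\big(a_1+a_2u+a_3v+a_4(uv+L)+a_5uL\big)H ,
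\]
and the last term vanishes by \eqref{conic}.

The parameter is not removable. A gauge transformation between two pairs
\eqref{lax} can depend only on $x,t$, because $A_x$ contains no derivatives of
$u$. It therefore conjugates $X=\pa A_x/\pa u$, and also its covariant
$x$-derivatives $-H$ and $2A_xH$. For small $\lambda$ the matrix $H$ is
invertible, so
\be
-\det A_x=\lambda\Pi(u)-u,\qquad \Pi=a_3+2a_4u+a_5u^2\not\equiv0,
\ee
is preserved. This determines $\lambda$.

Appendix B derives from \eqref{lax} conservation laws of unbounded order. By
\eqref{var} their variational derivatives are residual transformations. This
proves Theorem 1(a).

The conics $G=u^2/2$, $2\sqrt u$ and $1/u$ give $\alpha=1$, $-2$ and $-1/2$. An
example outside \eqref{FKT} is the gauge $b=2T/\sqrt{1+T^2}$. Third order
equations with higher symmetries have been classified extensively
\cite{MSS,HEER}, and we do not claim that the conic equations are new. The role
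of \eqref{lax} is to show that the hypothesis of Theorem 1(b) is sharp.

\section{B\"acklund Transformations}

Two equations are \emph{B\"acklund equivalent} if a covering of one is locally
isomorphic to a covering of the other, by a map preserving the plane field
$\langle\cD_x,\cD_t\rangle$ \cite{KV,Igo}. The independent variables may change,
so Miura, hodograph and reciprocal transformations are all included.

\medskip\noindent
{\bf Theorem 3.} {\it {\rm(a)} Let $G$ be nonconic and $f$ arbitrary. Then
\eqref{eq} is not B\"acklund equivalent to any scalar evolution equation with
local conservation laws of unbounded order.

{\rm(b)} Two equations \eqref{FKT} with parameters $\alpha\neq\tilde\alpha$ are
B\"acklund equivalent if and only if both parameters lie in $\{1,-2,-1/2\}$, or}
\be
1/\alpha+1/\tilde\alpha=-1 .
\label{dual}
\ee

In particular, KdV and Harry Dym form the only equivalent pair among the integer
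members of \eqref{FKT}.

To prove (a), let a common covering have rank $N$ over \eqref{eq} and rank
$\tilde N$ over the other equation. Adjoin potentials $z_1,\dots,z_k$ of
conservation laws of the latter whose variational derivatives $\gamma_i$ have
distinct orders. By Theorem 2 the result has at least $N+k-6$ independent first
integrals. Now form the fields $e_j$ of Appendix A.1 for the second equation.
They kill all first integrals, and $e_{-1-j}z_i=(-D_{\tilde x})^j\gamma_i$. The
Wronskian of the $\gamma_i$ is nonzero, so $e_{-1},\dots,e_{-k}$ are independent
vertical fields. Hence there are at most $(\tilde N+k)-k$ independent first
integrals. For large $k$ this is a contradiction.

For (b) we first construct the transformations. The Lagrange map, which is
familiar for compacton equations \cite{Ros}, is
\be
d\tilde x=u\,dx+(v_{xx}+f)\,dt,\qquad \tilde u=1/u,\qquad
\tilde G(\tilde u)=G(u)/u .
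\ee
It gives $\tilde v=-L$, $\tilde L=-v$, $\tilde f=-f/u$ and
$\tilde v_{\tilde x\tilde x}=-v_{xx}/u$. Therefore
\[
dx=\tilde u\,d\tilde x+(\tilde v_{\tilde x\tilde x}+\tilde f)\,dt ,
\]
so $\tilde u$ solves the equation of the gauge $\tilde G$. If
$G''\propto u^\beta$ then $\tilde G''\propto\tilde u^{-3-\beta}$, which is
\eqref{dual}. A constant factor in $G$ is absorbed by rescaling $t$, and an affine
term by a shift $x\to x+ct$. This map relates $\alpha=1$ to $\alpha=-1/2$, and the
link between KdV and Harry Dym is classical \cite{HBC}.

Conversely, by (a) and Theorem 1(a), a conic member is not equivalent to a
nonconic one. If two nonconic gauges are equivalent, Appendix C shows that
\be
\tilde G''\!\left(\frac{c_3+c_4u}{c_1+c_2u}\right)=c_0\,(c_1+c_2u)^3\,G''(u)
\label{mob}
\ee
with constants $c_0\ne0$ and $c_1c_4-c_2c_3\neq0$. For exponents
$\beta,\tilde\beta\ne0,-3$, the logarithmic derivative of \eqref{mob} is
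\[
\frac{\tilde\beta c_4}{c_3+c_4u}-\frac{(3+\tilde\beta)c_2}{c_1+c_2u}
=\frac\beta u .
\]
The right side has a single pole, so exactly one of $c_2,c_4$ vanishes. Comparing
residues gives $\beta=\tilde\beta$ or $\beta=-3-\tilde\beta$. This proves (b).

\section{Discussion}

The gauge conditions $b=2G'(T)$ fall into two classes. For conics the weak Lax
pair is a true Lax pair evaluated at $\lambda=0$. For all other $G$ it is rigid,
and neither a larger group nor higher derivatives produce anything beyond
\eqref{normal}. The infinitely many conserved quantities sought in \cite{FKT}
thus exist for the integers $\alpha=1,-2$ only. Every other integer member has
exactly three.

This does not conflict with the Laurent expansions found in \cite{FKT}. The test
there is applied to $\varphi_x/\varphi$ and $\varphi_t/\varphi$, where $\varphi$
is the ratio of two wave functions and satisfies
\[
\varphi_t=2\varphi_x\,G'\big(\tfrac12\{\varphi;x\}\big).
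\]
The poles examined are simple zeros or poles of $\varphi$. The equation does not
contain $\varphi$ undifferentiated, so the Cauchy--Kovalevskaya theorem gives
holomorphic solutions vanishing on a generic curve. Their reciprocals are also
solutions. Such expansions therefore exist for every $G$, and they cannot
distinguish the integrable cases.

We have not treated gauge conditions that contain derivatives, or coverings of
infinite rank. It would also be interesting to find what replaces the conics in
the DS reductions of larger groups.

\appendix

\section{Reduction of the order}

\subsection{The fields $e_k$}

This subsection applies to any scalar evolution equation. Take a covering in
which $A$ has order at most $p$. The operators $\nabla=[\cD_x,\,\cdot\,]$ and
$\nabla_t=[\cD_t,\,\cdot\,]$ commute and preserve vertical fields. Define
\be
e_k=\pa/\pa u_k\quad(k\ge p),\qquad e_{k-1}=-\nabla e_k\quad(k\in\mathbb Z).
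\ee
The two rules agree where both apply. For $k\ge0$ the field $e_k-\pa/\pa u_k$ is
vertical, and for $k<0$ the field $e_k$ is vertical. For a Lax pair, $C=e_{-1}$ is
the characteristic element of \cite{Mar1,Sak}.

The Jacobi identity gives
\be
[e_{k-1},V]=[e_k,\nabla V]-\nabla[e_k,V].
\label{jac}
\ee
A vertical field $V$ commutes with $e_k$ for large $k$. Descending in $k$, we
obtain two facts. First, a vertical field $K$ with $\nabla K=0$ commutes with all
$e_k$. Second, if $\nabla V=\sum_ih_iK_i$ with local $h_i$ and $\nabla K_i=0$, then
\be
[e_{-1-j},V]=(-\nabla)^j\sum_i\frac{\delta h_i}{\delta u}K_i\qquad(j\ge0).
\label{euler}
\ee
The same statements hold for functions in place of $V$ and $K$.

\subsection{An obstruction to operators of positive order}

From now on the equation is \eqref{eq}, with $G$ nonconic and $f$ arbitrary. Its
linearization is $\ell=D_x^3\circ G''+D_x\circ f'$. Let $S=\sum_{k=0}^mS_kD_x^k$
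have vertical fields as coefficients, so that it maps functions to vertical
fields. Put
\be
\cR(S)=S_t+S\circ\ell-(G''\nabla^3+f'\nabla)\circ S,\qquad
S_t=\sum(\nabla_tS_k)D_x^k .
\ee

\noindent
{\bf Lemma.} {\it If $S$ has order $m\geq1$, then $\cR(S)$ is nonzero and has order
at least $m$.}

\medskip
The first step of the proof is the usual computation of the first canonical density
\cite{MSS}. The other two are needed because the coefficients are not local.

\emph{Step 1.} Let $\rho$ be as in \eqref{monge}. Put $\pa=\rho^{-1}D_x$, acting on
vertical fields as $\rho^{-1}\nabla$, and $\eta=\pa\rho/\rho$. Then
$D_x^3=\rho^2\circ\Theta\circ\rho$, where $\Theta=(\pa+\eta)\pa(\pa-\eta)$ has no
$\pa^2$ term. Hence
\begin{align*}
\rho\circ(G''D_x^3+f'D_x)\circ\rho^{-1}
&=\Theta+\rho f'(\pa-\eta)\equiv\pa^3+r_1\pa+r_0,\\
\rho^{-2}\circ\ell\circ\rho^2&=\pa^3+r_1\pa+r_0+(\pa h),
\end{align*}
where $h(u)$ satisfies $h'=\rho f''+3\rho'f'$. Write
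\[
\rho\circ S\circ\rho^2=K\pa^m+K_1\pa^{m-1}+K_2\pa^{m-2}+\cdots,
\]
with $K_2=0$ if $m=1$. We call $K=\rho^{m+3}S_m$ the normalized leading coefficient.
Then
\be
\rho\circ\cR(S)\circ\rho^2
=-3(\pa K)\,\pa^{m+2}-3(\pa K_1+\pa^2K)\,\pa^{m+1}+\cdots .
\label{top}
\ee
If the two displayed coefficients vanish, the coefficient of $\pa^m$ is
\[
\nabla_tK-(m+3)\rho^{-1}(D_t\rho)K+\pa\big((mr_1+h)K-3K_2\big).
\]
So if the lemma fails, there are vertical fields $K\ne0$ and $V_0$ with
\be
\nabla K=0,\qquad \nabla V_0=\rho\,\nabla_tK-(m+3)(D_t\rho)\,K .
\label{V0}
\ee

\emph{Step 2.} Let $\gamma_j=\delta(D_t^j\rho)/\delta u$. By \eqref{var},
$\gamma_j=\mathcal P^j\gamma_0$ with $\gamma_0=\rho'$. We claim that $\gamma_j$ has
order exactly $2j$ for $j\ge1$. Since $d/dv=\rho^3d/du$, a direct computation gives
\be
\gamma_1=-G''\big(3\ddot\gamma_0\,v_xv_{xx}+\dddot\gamma_0\,v_x^3\big),\qquad
\ddot\gamma_0=\rho^3(\rho^3\rho'')'=\tfrac12\rho^5(\rho^2)''' .
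\ee
As $G$ is nonconic, $\ddot\gamma_0\not\equiv0$.

For a local function $\gamma$ let $\gamma_*=\sum(\pa\gamma/\pa u_k)D_x^k$. Scalar
operators are included in Step 1 by taking the trivial covering of rank one.
Linearizing $\mathcal P\gamma$ gives
\be
(\mathcal P\gamma)_*=\cR(\gamma_*)-(G'''D_x^3\gamma+f''D_x\gamma),
\label{lin}
\ee
where the last term is an operator of order zero. The normalized leading coefficient
of $(\gamma_1)_*$ is $\chi(u)u_1$ with $\chi\not\equiv0$. By \eqref{top}, \eqref{lin}
and induction, $(\gamma_j)_*$ has order at most $2j$, and its normalized coefficient
at that order is $(-3\pa)^{j-1}(\chi u_1)$. This is nonzero because it depends on
$u_j$. The claim follows.

\emph{Step 3.} Put $V_j=\nabla_t^jV_0$. From \eqref{V0},
\[
\nabla V_j=\sum_{i=0}^{j+1}(D_t^i\rho)K_{ji},\qquad \nabla K_{ji}=0,\qquad
K_{j,j+1}=-(m+3)K .
\]
By \eqref{euler},
\be
[e_{-1-i},V_j]=(-\nabla)^i\Gamma_j,\qquad
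\Gamma_j=\sum_{l=0}^{j+1}\gamma_lK_{jl} .
\ee
By Step 2, $e_{2j+2}$ commutes with $\Gamma_0,\dots,\Gamma_{j-1}$ but not with
$\Gamma_j$. It also kills the field $\mathcal C$ of meromorphic functions annihilated
by $\cD_x$. So the $\Gamma_j$ are linearly independent over $\mathcal C$.

On the other hand, the components of a vertical field and their first $w$-derivatives
form a vector of length $n=N+N^2$. The $n+1$ vectors belonging to
$e_{-1},\dots,e_{-1-n}$ satisfy a nontrivial linear relation, with meromorphic
coefficients $q_0,\dots,q_n$. Then $\sum_iq_i[e_{-1-i},V]=0$ for every vertical $V$.
Thus all the $\Gamma_j$ solve the single equation
\[
\sum_{i=0}^nq_i(-\nabla)^i\Gamma=0 .
\]
This is a linear ordinary differential system with a scalar leading coefficient. Its
solutions form a space of dimension at most $nN$ over $\mathcal C$. This
contradiction proves the lemma.

\medskip
By \eqref{lin} and the lemma, a local solution of $\mathcal P\epsilon=0$ cannot have
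positive order. This was used in section 3.3.

\subsection{Application to coverings}

Let $A$ have order $p\ge1$. Suppose first that $A=A_0+u_pA_1$, with $A_0,A_1$ of lower
order. Take as new $w$ a set of $N$ first integrals of the field $\pa/\pa u_{p-1}+A_1$
which reduce to $w$ on a hyperplane $u_{p-1}=\mathrm{const}$. The new $A$ has order at
most $p-1$. It is therefore enough to exclude the case $\pa^2A/\pa u_p^2\not\equiv0$.

For a vertical field $V$ put $V_*=\sum_{k\ge0}[e_k,V]D_x^k$, and let $S=C_*$ with
$C=e_{-1}$. We have $[e_i,e_p]=0$ for $i\ge p$, and
\[
[e_p,e_{p-1}]=\pa^2A/\pa u_p^2,\qquad
[e_i,e_{j-1}]=-\nabla[e_i,e_j]-[e_{i-1},e_j].
\]
By descending induction on $j\le p$, the bracket $[e_i,e_j]$ vanishes for $i+j\ge2p$
and equals $\pm\pa^2A/\pa u_p^2$ for $i+j=2p-1$. So $S$ has order $2p\geq2$. We show
that $\cR(S)$ has order at most one, which contradicts the lemma.

Define local functions $c_{jk}$, for $j,k\in\mathbb Z$, by the pseudodifferential
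expansion $D_x^j\circ\ell=\sum_kc_{jk}D_x^k$. They vanish for $k>j+3$, and
$c_{j+1,k}=D_xc_{jk}+c_{j,k-1}$. Then
\be
-\nabla_te_k=\sum_jc_{jk}\,e_j\qquad(k\in\mathbb Z).
\label{et}
\ee
For large $k$ this is the chain rule for $D_t$. Applying $-\nabla$ and the recursion
for $c_{jk}$ takes the identity for $k$ to the identity for $k-1$.

For $k=-1$ the only nonzero coefficients are $c_{-4,-1}=G''$ and $c_{-2,-1}=f'$.
Therefore
\be
\nabla_tC=G''\nabla^3C+f'\nabla C .
\label{Ceq}
\ee
We apply the operation $V\mapsto V_*$ to both sides. By \eqref{jac},
$(\nabla V)_*=\nabla\circ V_*+[C,V]$. Since $[C,C]=0$,
\[
(\nabla C)_*=\nabla\circ S,\qquad
(\nabla^3C)_*=\nabla^3\circ S+\nabla\circ[C,\nabla C]+[C,\nabla^2C].
\]
By \eqref{et}, and because $C$ kills local functions,
\[
(\nabla_tC)_*=S_t+S\circ\ell+\sum_{j\le-2,\;k\ge0}c_{jk}[e_j,C]\,D_x^k .
\]
Only $k\le1$ occurs in the last sum. The factors $G''$ and $f'$ in \eqref{Ceq}
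contribute extra terms of order zero. Hence $\cR(S)$ has order at most one, as
required.

\section{Conserved quantities of \eqref{lax}}

We use the standard Riccati expansion. Write
$A_x=\left(\begin{smallmatrix}0&p\\ q&0\end{smallmatrix}\right)$ and $A_t=(B_{ij})$.
Put $\lambda=\zeta^2$ and expand in Laurent series in $\zeta^{-1}$, near a generic value
of $u$. Let
\[
\Omega=\sqrt{pq}=\sqrt{\lambda\Pi-u}=\zeta\sqrt\Pi+\cdots,\qquad \Delta=p'q-pq' .
\]
Then $\Delta^2=(1-2\lambda a_4)^2-4\lambda^2a_3a_5\not\equiv0$. The ratio
$z=\psi_2/\psi_1$ satisfies $z_x=q-pz^2$. With $z=\Omega e^\phi/p$ this becomes
\be
\phi_x+2\Omega\sinh\phi=\frac{\Delta\,u_x}{2\Omega^2}.
\label{ric}
\ee
The right side is $O(1)$, so there is a unique formal solution $\phi=O(\zeta^{-1})$ with
local coefficients.

Let $\varepsilon=D_tz-B_{21}+2B_{11}z+B_{12}z^2$. Zero curvature gives
$D_x\varepsilon=-2pz\,\varepsilon$. Since $pz=\zeta\sqrt\Pi+\cdots$, the highest power of
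$\zeta$ forces $\varepsilon=0$. It follows that $D_t(pz)=D_x(B_{11}+B_{12}z)$. By
\eqref{ric}, $\Omega\sinh\phi$ is a total derivative. So every coefficient of
$\Omega\cosh\phi$ is a conserved density.

Now put $u=c+\xi$ with $c$ constant. To first order in $\xi$,
\[
\phi=\frac{\Delta}{2\Omega^2}(D_x+2\Omega)^{-1}\xi_x ,
\]
and the quadratic part of $\Omega\cosh\phi$ is $\frac12(\Omega''\xi^2+\Omega\phi^2)$. The
linearization of its variational derivative at $u=c$ is therefore
\be
\Omega''-\frac{\Delta^2}{4\Omega^3}\sum_{j\ge1}\Big(\frac{D_x}{2\Omega}\Big)^{2j}.
\ee
Every positive even power of $D_x$ occurs. Hence the conservation laws have unbounded
order.

\section{Derivation of \eqref{mob}}

Take a common covering of two nonconic gauges $G$ and $\tilde G$, and work near a generic
point. Adjoin the potentials $y_1,y_2$ of $\sigma_1,\sigma_2$, a fundamental matrix $\Psi$
of \eqref{DS}, and the same objects for $\tilde G$. Then restrict to a common level set of
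all first integrals. These are killed by the $e_k$ and the total derivatives of either
equation, so their differentials remain independent along the fibres. The level set is thus
a common covering, and it is irreducible. Bring it to the form \eqref{AB} over each equation.

The functions $y_1,y_2,\Psi$ contain no $u_k$, as one sees from the highest derivative in
their $x$-equations. The fields $Z,X,Y$ are dual to $dx,dy_1,dy_2$. The fields $H,P,Q$ kill
$x,y_1,y_2$ and act on $\Psi$ by a basis of $sl_2$. Hence these six fields are pointwise
independent.

\emph{Step 1. The two filtrations by order agree up to a shift.} Put
$\vartheta(h)=dh-\cD_xh\,dx-\cD_th\,dt$. Let $\cN_k$ be the span, over functions, of the
$\vartheta(w^i)$ and the $\vartheta(u_j)$ with $j<k$. The union of the $\cN_k$ is the space
of all one-forms vanishing on $\langle\cD_x,\cD_t\rangle$. It is also the union of the
corresponding spaces $\tilde\cN_k$.

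The order of a form outside $\cN_0$ is the largest $j$ for which $\vartheta(u_j)$ occurs in
it. Choose $k$ with $\tilde\cN_k\supset\cN_3$, and let $O_k$ be the set of orders of elements
of $\tilde\cN_k$. Then $O_k\supset\{0,1,2\}$, and $O_{k+1}$ has exactly one more element than
$O_k$.

Write $\tilde\cD_x=\kappa_1\cD_x+\kappa_2\cD_t$. The Lie derivative along this field maps
$\tilde\cN_k$ into $\tilde\cN_{k+1}$. If $\kappa_2\ne0$ it raises orders by three. Then
$O_{k+1}$ gains an element in each residue class modulo three, which is impossible. So
$\kappa_2=0$, orders are raised by one, and $O_k$ must be an interval. Thus
$\tilde\cN_k=\cN_{k+l}$ for some $l$. Exchanging the equations if necessary, we take $l\ge0$.

Since $\kappa_2=0$, we have $\cD_x\tilde t=0$. So $\tilde t$ is a function on $M$ killed by
$\fa$ and $Y$. By irreducibility, these fields together with $W$ span the tangent space of
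$M$. Hence $\tilde t$ depends only on $t$.

\emph{Step 2. The shift is zero.} Let $\cE_j$ be the distribution annihilated by $\cN_j$ and
$dt$. It is spanned by $\cD_x$ and the $\pa/\pa u_i$ with $i\ge j$. For a distribution $\cE$
write
\[
\cE^{(1)}=\cE+[\cE,\cE],\qquad \cE^{(2)}=\cE^{(1)}+[\cE,\cE^{(1)}].
\]
For $j\ge1$ we have $\cE_j^{(1)}=\cE_{j-1}$, and $\cE_j^{(2)}/\cE_j$ has rank two. Step 1
therefore gives $\tilde\cE_0=\cE_l$.

Let $\cF$ be the span of all $\pa/\pa u_i$. From \eqref{AB},
\[
\cE_0=\cF+\langle\bar A\rangle,\qquad
\cE_0^{(1)}=\cE_0+\langle X+vY\rangle,\qquad
\cE_0^{(2)}=\cF+\langle Z,X,Y,H\rangle .
\]
So $\cE_0^{(2)}/\cE_0$ has rank three. The same holds for $\tilde\cE_0$, and hence $l=0$.

\emph{Step 3. The transformation is fractional linear in $u$.} Modulo $\cE_0^{(2)}$, the only
nonzero brackets among its generators are $[Z,H]=P$ and $[X,H]=Q$. Its Cauchy characteristic
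distribution is therefore $\cF+\langle Y\rangle$, which meets $\cE_0$ in $\cF$. So $\cF$ and
$\cF+\langle Y\rangle$ are the same for both equations.

It follows that $\tilde x,\tilde y_1,\tilde y_2$ are functions on $M$, and that
$Y\tilde x=Y\tilde y_1=0$. Thus
\[
\cD_x\tilde x=c_1+c_2u,\qquad \cD_x\tilde y_1=c_3+c_4u,\qquad
\cD_x\tilde y_2=c_5+c_6u+c_7G(u),
\]
where the $c_i$ are functions on $M$. Since $\tilde\cD_x$ is proportional to $\cD_x$,
\[
\tilde u=\frac{c_3+c_4u}{c_1+c_2u},\qquad
(c_1+c_2u)\,\tilde G(\tilde u)=c_5+c_6u+c_7G(u).
\]
The determinant $c_1c_4-c_2c_3$ is nonzero, because $\cF$ does not kill $\tilde u$. Fix a point
of $M$ and differentiate the second identity twice in $u$. This gives
\[
(c_1c_4-c_2c_3)^2(c_1+c_2u)^{-3}\,\tilde G''(\tilde u)=c_7G''(u),
\]
which is \eqref{mob}.

\end{document}
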